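\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bix}{\rule{0.6em}{0.6em}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dA}{\mathfrak{A}}
\newcommand{\va}{{\vec{a}}}
\newcommand{\vk}{{\vec{k}}}
\newcommand{\vn}{{\vec{n}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{A Short Proof of Cone Localisation\\ in Front of Infravacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunhardt has shown that the Coulomb-like sectors of the free massless
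scalar field become localisable in upright spacelike cones once the
vacuum is replaced by a background of Kraus--Polley--Reents type. A
short proof of this theorem is given. For every charge and every such
cone, the intertwiner is written down directly from the dilates of one
test function. Neither the theory of homogeneous distributions nor
translation covariance of the background is needed. An elementary
proof that the backgrounds are locally normal is included.
\end{abstract}

\section{Introduction}

Superselection theory derives the composition and the statistics of
charges from their localisation. Doplicher, Haag and Roberts
\cite{DHR} did so for charges localised in bounded regions, Buchholz
and Fredenhagen \cite{BF82} for charges localised in spacelike cones.
A charge with a long-range field may escape both frameworks. Buchholz
\cite{Bu82} suggested that it should then be compared with a strongly
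fluctuating radiation background rather than with the vacuum.
Backgrounds of this kind had been constructed by Kraus, Polley and
Reents (KPR) \cite{KPR}.

Kunhardt \cite{Ku98} confirmed this idea in a model of Buchholz et
al.\ \cite{BDMRS}. His main theorem, Proposition~4.1 both there and
here, says that the charges of the model are localised in every upright
spacelike cone relative to every ``KPR-like'' background. The only
proof known to us is the original one, which is repeated in
\cite[Sect.~5.4]{Ku01}. It first treats a special, rotation invariant
charge and a cone with apex $0$. The Coulomb potential is multiplied by
an angular cutoff, and a homogeneous distribution of degree $-3$ is
split off from the Laplacian of the product. Its Fourier transform is
controlled by two theorems from \cite{Hoe}, and the intertwiner is
obtained by removing an infrared cutoff. The general case is then
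reduced to the special one by translation covariance of the background.
This covariance rests in turn on a phase space condition, an
exponential energy bound and the arguments of \cite{BuDo84}.

We keep Kunhardt's basic idea, which is to cancel the isotropic part of
the Coulomb tail by a modification inside the cone. We also keep the
estimate by which the background absorbs the anisotropic part. It goes
back to \cite{KPR}, is one half of \cite[Lemma~3.5]{Ku98}, and is
proved again as Lemma~3.2. All the steps listed in the previous
paragraph are replaced by one observation: the modification can be
taken to be an integral over the dilates of a test function. Its
localisation then follows from locality, and its infrared behaviour
from a change of variables. As only large dilates occur, the position
of the apex is immaterial, and no reduction to a special case is
needed. Superposing dilates is of course a familiar way of producing
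homogeneous functions, and it resembles the smearing of
string-localised fields over directions \cite{MSY}.

The proof of the theorem consists of Sections~3.1, 3.3 and~4. The two
remaining parts make the paper independent of the other results of
\cite{Ku98}. Section~2 shows that localisation fails in front of the
vacuum. Section~3.2 shows that the background representations, whose
existence the theorem presupposes, are well defined. This point is only
sketched in \cite{Ku98}. For a closely related background with a fixed
choice of parameters, Biadasiewicz and Dybalski \cite{BD21} have
settled it by means of the Araki--Yamagami criterion, which we shall
not need.

It remains to describe the model. Let $\cK:=L^2(\R^3,d^3k)$ and
$\omega(\vk):=|\vk|$, and let $\cH$ be the symmetric Fock space over
$\cK$. The Weyl operators $W(v)$, $v\in\cK$, act irreducibly on $\cH$,
depend strongly continuously on $v$, have vacuum expectation value
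$e^{-\|v\|^2/4}$ and satisfy
\begin{equation}\label{weyl}
  W(v)W(f)W(v)^* = e^{-i\im\langle v,f\rangle}\,W(f).
\end{equation}
We write $\cD_\R(O)$ for the real test functions with compact support
in $O\subset\R^3$ and $\hat h(\vk):=\int d^3x\,e^{-i\vk\vx}h(\vx)$. To
the double cone $\cO=(\{0\}\times O)''$ over an open ball $O$ belong
the real vector space and the von Neumann algebra
$$ \cL(\cO):=\{\omega^{-\frac12}\hat h+i\omega^{\frac12}\hat g
      \mid h,g\in\cD_\R(O)\},\qquad
   \dA(\cO):=W(\cL(\cO))'' . $$
Translations and additivity yield $\cL(\cO)$, and thus $\dA(\cO)$, for
all other double cones, and $\cL$ is the union of the spaces
$\cL(\cO)$. Locality means that $\im\langle f_1,f_2\rangle=0$ if $f_1$
and $f_2$ belong to spacelike separated double cones. The algebra of an
unbounded region is the C$^*$-algebra generated by the $\dA(\cO)$ with
$\cO$ in that region, and $\dA:=\dA(\R^{1+3})$.

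The charges are labelled by the space $\cL_\Gamma$ of all functions
$$ \gamma=\omega^{-\frac12}\hat\sigma+i\omega^{-\frac32}\hat\rho,
   \qquad \sigma,\rho\in\cD_\R(\R^3), $$
and $q_\gamma:=\hat\rho(0)$ is the value of the charge. Each $\gamma$
acts on the Weyl operators by
$$ \gamma(W(f)):=e^{il_\gamma(f)}W(f),\qquad
   l_\gamma(f):=-\im\int d^3k\;\overline{\gamma}\,f,\qquad f\in\cL . $$
This defines a locally normal automorphism of $\dA$ \cite{BDMRS}.
Indeed, $\omega^{-2}\hat\rho$ is the Fourier transform of the smooth
Coulomb potential of $\rho$. Cutting this potential off smoothly
outside $O$ leaves $l_\gamma$ unchanged on $\cL(\cO)$ and turns
$\gamma$ into an element of $\cL$, whose Weyl operator implements the
action on $\dA(\cO)$.

We shall use the dilates
$$ h_\lambda(\vx):=\lambda^{-2}h(\vx/\lambda),\qquad
   \widehat{h_\lambda}(\vk)=\lambda\,\hat h(\lambda\vk), $$
and the classical Fourier transform of the Coulomb potential, in the
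form
\begin{equation}\label{coulomb}
  \int\frac{d^3k}{\omega^2}\,\hat h=2\pi^2\int\frac{d^3x}{|\vx|}\,h,
  \qquad
  \int\frac{d^3k}{\omega}\,\hat h=4\pi\int\frac{d^3x}{|\vx|^2}\,h .
\end{equation}
The letter $c$ denotes constants which may change from line to line.

\section{No cone localisation in front of the vacuum}

In front of the vacuum, the charge can be detected inside any cone
\cite[Prop.~2.1]{Ku98}. As in \cite{BDMRS,Ku98}, this is seen by
dilating a test function.

\begin{prop}
Let $\cC=(\{0\}\times C)''$, where $C\subset\R^3$ is a nonempty open
convex cone with apex $0$. An automorphism $\gamma\in\cL_\Gamma$ is
unitarily equivalent to the identity on $\dA(\cC)$ if and only if
$q_\gamma=0$.
\end{prop}

Proof: If $q_\gamma=0$, then $\gamma\in\cK$, and $W(\gamma)$ implements
$\gamma$. Conversely, let $\gamma$ be unitarily implemented on
$\dA(\cC)$. Then $l_\gamma$ is bounded on
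$\omega^{-1/2}\widehat{\cD_\R(C)}$. For otherwise this space would
contain a sequence $f_n\to0$ with $l_\gamma(f_n)=\pi$, and we would
have $W(f_n)\to{\bf 1}$ but $\gamma(W(f_n))\to-{\bf 1}$ strongly. Now
take a nonzero $h\geq0$ in $\cD_\R(C)$. As $\lambda\to\infty$, the
vectors $\omega^{-1/2}\widehat{h_\lambda}$ keep their norm and
concentrate at $\vk=0$, so they tend weakly to zero. Hence
$$ 0=\lim_{\lambda\to\infty}
      l_\gamma(\omega^{-\frac12}\widehat{h_\lambda})
    =\lim_{\lambda\to\infty}\int\frac{d^3k}{\omega^2}\,
      \overline{\hat\rho(\vk/\lambda)}\,\hat h(\vk)
    =2\pi^2q_\gamma\int\frac{d^3x}{|\vx|}\,h , $$
which forces $q_\gamma=0$. \Bix

\section{The KPR-like backgrounds}

We now introduce the backgrounds of \cite[Sect.~3]{Ku98} in their full
generality. The underlying symplectic operator acts on each shell in
momentum space separately. By letting it act on functions which need
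not be square integrable at $\vk=0$, we avoid all questions of domain.

\subsection{The symplectic operator}

Let $(\epsilon_j)_{j\geq1}$ decrease strictly to $0$, let
$(b_j)_{j\geq1}$ be a null sequence in $]0,1[$, and put
$L_j:=\ln(\epsilon_j/\epsilon_{j+1})$. These data are called KPR-like
if
\begin{itemize}
\item[(A)] $\sum_j j(j+2)\,\epsilon_j/b_j^2<\infty$;
\item[(B)] $(L_j)$ is polynomially bounded and
           $\sum_j b_j^2L_j<\infty$.
\end{itemize}
Let $P_j$ be multiplication by the characteristic function of the shell
$\epsilon_{j+1}\leq\omega<\epsilon_j$, where $j\geq0$ and
$\epsilon_0:=\infty$. For $j\geq1$, let $\xi_j$ be the radial function
equal to $\omega^{-3/2}$ on the $j$-th shell and to $0$ elsewhere, so
that $\|\xi_j\|^2=L_j$ in $L^2(\R_+,\omega^2d\omega)$. Let $\tilde Q_j$
project $L^2(S^2)$ onto the spherical harmonics of degrees
$1,\dots,j$. Then
$$ Q_j:=L_j^{-1}\,|\xi_j\rangle\langle\xi_j|\otimes\tilde Q_j $$
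is a subprojection of $P_j$ of rank $j(j+2)$. We also put $Q_0:=0$ and
$b_0:=1$.

Let $\tilde\cK$ be the space of measurable functions $w$ with
$P_jw\in\cK$ for every $j\geq0$. Define $T_1$ and $T_2$ on $\tilde\cK$,
shell by shell, by
$$ P_jT_1w:=(1-Q_j+b_jQ_j)P_jw,\qquad
   P_jT_2w:=(1-Q_j+b_j^{-1}Q_j)P_jw . $$
Note that $T_1$ is a contraction on $\cK$. Both maps commute with the
conjugation $(\Gamma w)(\vk):=\overline{w(-\vk)}$, which fixes the
Fourier transforms of real functions. The KPR-like symplectic operator
is the real linear map
$$ T(w_1+iw_2):=T_2w_1+iT_1w_2,\qquad
   \Gamma w_1=w_1,\quad\Gamma w_2=w_2 . $$
The operator $T$ of \cite{Ku98} commutes with the $P_j$ and is given by
the same formula on each shell, so it is a restriction of ours.

Two properties of $T$ are immediate. First, put
$|w|_*:=\sup\,\omega^{1/2}(1+\omega)^2|w|$. Then
$\|P_0w\|\leq c\,|w|_*$ and $\|P_jw\|^2\leq2\pi\epsilon_j^2\,|w|_*^2$
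for $j\geq1$, so (A) gives
\begin{equation}\label{bound}
  \|Tw\|^2\leq\sum_{j\geq0}b_j^{-2}\|P_jw\|^2\leq c\,|w|_*^2 .
\end{equation}
In particular, $T\cL\subset\cK$. Second, on each $P_j\cK$ the operators
$T_1$ and $T_2$ are self-adjoint and mutually inverse. Since scalar
products of $\Gamma$-invariant vectors are real, $T$ preserves
$\im\langle\cdot,\cdot\rangle$ there. Summing over the shells, we get
for $w,f\in\tilde\cK$
\begin{equation}\label{sympl}
  \im\langle Tw,Tf\rangle=\im\int d^3k\;\overline w\,f
  \qquad\text{if } Tw,Tf\in\cK \text{ and } \overline wf\in L^1 .
\end{equation}

\subsection{The representation}

The next proposition defines the KPR-like representation $\pi_T$. No
part of its proof is used later, so a reader who takes the existence of
$\pi_T$ for granted may pass to Section~3.3. We shall compare two
Gaussian states by adding random displacements to both until they
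agree. Mele et al.\ \cite{Mele} use this device for finitely many
modes. Here the states need to agree only on a local algebra, which
allows the displacements to be small.

\begin{prop}
There is a unique locally normal representation $\pi_T$ of $\dA$ on
$\cH$ with $\pi_T(W(f))=W(Tf)$ for all $f\in\cL$. It is irreducible.
\end{prop}

Proof: Choose in each $Q_j\cK$ an orthonormal basis of
$\Gamma$-invariant vectors, and list all these vectors as
$e_1,e_2,\dots$ in order of increasing $j$. Let $T^{(m)}$ act as $T$ on
the complex span of $e_1,\dots,e_m$ and as the identity on its
orthogonal complement. The bound (\ref{bound}) holds for every
$T^{(m)}$, and $T^{(m)}f\to Tf$ for $f\in\cL$ by dominated convergence.
Rescaling the ground state wave functions of the $m$ oscillators
$e_1,\dots,e_m$ gives a unit vector $\Psi_m\in\cH$ whose state $\tau_m$
satisfies $\tau_m(W(f))=e^{-\|T^{(m)}f\|^2/4}$ for all $f\in\cK$. For
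$v\in\cK$, consider the normal state
$\tau_m^v:=\pi^{-1/2}\int_\R ds\,e^{-s^2}\,\tau_m\circ\Ad W(sv)$ on
$\cB(\cH)$. From (\ref{weyl}) and
$\|W(sv)\Psi_m-\Psi_m\|^2\leq\frac12s^2\|T^{(m)}v\|^2$ we obtain
\begin{equation}\label{noise}
  \tau_m^v(W(f))
     =e^{-\frac14\left(\|T^{(m)}f\|^2+(\im\langle v,f\rangle)^2\right)},
  \qquad \|\tau_m^v-\tau_m\|\leq\|T^{(m)}v\| .
\end{equation}

Fix $\cO=(\{0\}\times O)''$ and $\chi\in\cD_\R(\R^3)$ with $\chi=1$ on
$O$. For $e_m\in Q_j\cK$, let $\psi_\pm\in\cD_\R(\R^3)$ be $\chi$ times
the inverse Fourier transform of $\omega^{\pm1/2}e_m$. The functions
$\omega^{\pm1/2}e_m$ vanish for $\omega>\epsilon_j$, so their
$L^1$-norms are at most $c\,\epsilon_j$ by the Cauchy--Schwarz
inequality. Each derivative of $\psi_\pm$ is therefore bounded by a
constant times $\epsilon_j$. It follows that
$$ y_+:=\omega^{-\frac12}\hat\psi_+,\qquad
   y_-:=i\omega^{\frac12}\hat\psi_- $$
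satisfy $|y_\pm|_*\leq c\,\epsilon_j$, with $c$ independent of $m$. For
$f=\omega^{-1/2}\hat h+i\omega^{1/2}\hat g\in\cL(\cO)$ we have
$$ \langle e_m,f\rangle
   =\langle\hat\psi_-,\hat h\rangle+i\langle\hat\psi_+,\hat g\rangle
   =-\im\langle y_-,f\rangle+i\im\langle y_+,f\rangle . $$
Passing from $T^{(m-1)}f$ to $T^{(m)}f$ divides the real part of this
coefficient by $b_j$, multiplies its imaginary part by $b_j$, and
changes nothing else. With $v_\pm:=|b_j^{\pm2}-1|^{1/2}y_\pm$, this
gives
$$ \|T^{(m)}f\|^2+(\im\langle v_+,f\rangle)^2
   =\|T^{(m-1)}f\|^2+(\im\langle v_-,f\rangle)^2 . $$
Thus the normal states $\tau_m^{v_+}$ and $\tau_{m-1}^{v_-}$ agree on
$\dA(\cO)$, and (\ref{noise}) and (\ref{bound}) yield
$$ \big\|(\tau_m-\tau_{m-1})|_{\dA(\cO)}\big\|
   \leq\|T^{(m)}v_+\|+\|T^{(m-1)}v_-\|\leq c\,\epsilon_j/b_j . $$
By (A), this is summable over $m$. Hence $(\tau_m)$ converges in norm
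on every local algebra. The limit is a locally normal state $\tau$ on
$\dA$ with $\tau(W(f))=e^{-\|Tf\|^2/4}$. Its GNS representation is
locally normal, so the GNS vector is already cyclic for the Weyl
operators.

To identify this representation with $W(f)\mapsto W(Tf)$ on $\cH$, and
to see that it is irreducible, it suffices to show that $T\cL$ is dense
in $\cK$. Let $v=v_1+iv_2\in\cK$, with $v_1,v_2$ $\Gamma$-invariant,
satisfy $\re\langle v,Tf\rangle=0$ for all $f\in\cL$. By the second
inequality in (\ref{bound}),
$\int d^3k\,|Tv|\,|w|\leq c\,\|v\|\,|w|_*$ for all $w$, and likewise
with $T_2v_1$ or $T_1v_2$ in place of $Tv$. So $\omega^{-1/2}T_2v_1$
and $\omega^{1/2}T_1v_2$ are tempered distributions. Self-adjointness
of $T_1,T_2$ on each shell shows that they annihilate the Fourier
transforms of all compactly supported test functions. They therefore
vanish, and $v=0$. Uniqueness of $\pi_T$ is clear from local
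normality. \Bix

\subsection{Absorption of anisotropic singularities}

Condition (B) enters only through the following estimate, cf.\
\cite{KPR} and \cite[Lemma~3.5]{Ku98}. From now on, we write
$\vn:=\vk/|\vk|$.

\begin{lem}
Let $u\in\cK$ satisfy $|u(\vk)-\eta(\vn)|\leq c\,|\vk|$ for
$0<|\vk|<\epsilon_1$, where $\eta\in C^\infty(S^2)$ and
$\int_{S^2}\eta=0$. Then $T_1\omega^{-3/2}u\in\cK$.
\end{lem}

Proof: The function $\omega^{-3/2}u$ differs from
$\sum_{j\geq1}\xi_j\otimes\eta\in\tilde\cK$ by an element of $\cK$, and
$T_1\cK\subset\cK$. So we only have to show that
$$ \sum_{j\geq1}\|T_1(\xi_j\otimes\eta)\|^2
   =\sum_{j\geq1}L_j\Big(\|(1-\tilde Q_j)\eta\|^2
                    +b_j^2\|\tilde Q_j\eta\|^2\Big) $$
is finite. Since $\eta$ has mean zero, $(1-\tilde Q_j)\eta$ contains
only harmonics of degree greater than $j$. Hence
$\|(1-\tilde Q_j)\eta\|\leq j^{-2N}\|\Delta_{S^2}^N\eta\|$ for every
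$N$, and the series converges by (B). \Bix

\section{Cone localisation in front of the backgrounds}

An upright spacelike cone is a set $\cC=(\{t\}\times C)''$, where
$t\in\R$ and $C\subset\R^3$ is a nonempty open convex cone with
arbitrary apex. We can now prove Kunhardt's theorem.

\begin{prop}
For every KPR-like representation $\pi_T$, every $\gamma\in\cL_\Gamma$
and every upright spacelike cone $\cC$,
$$ \pi_T\circ\gamma|_{\dA(\cC')}\;\cong\;\pi_T|_{\dA(\cC')} . $$
\end{prop}

Proof: Let $\va$ be the apex of $C$. The open cone $C-\va$ contains
arbitrarily large balls. Take one of radius $2r$ with $r>|\va|+|t|$,
and let $B$ be the concentric open ball of radius $r$. For
$\lambda\geq1$, all points within distance $|t|$ of $\lambda B$ lie in
$C$. Hence
\begin{equation}\label{geom}
  (\{0\}\times\lambda B)''\subset\cC\qquad\text{for all }\lambda\geq1 .
\end{equation}
Choose $\varphi\in\cD_\R(B)$ with
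$\int d^3x\,\varphi(\vx)/|\vx|^2=q_\gamma$, and define for $\vk\neq0$
\begin{equation}\label{delta}
  \delta(\vk):=\int_1^\infty d\lambda\;
       i\omega^{\frac12}\,\widehat{\varphi_\lambda}(\vk)
   \;=\;i\omega^{-\frac32}\int_{|\vk|}^\infty ds\;s\,\hat\varphi(s\vn).
\end{equation}
The two expressions are related by the substitution $s=\lambda|\vk|$.
We claim that $W(T(\gamma-\delta))$ is the required intertwiner.

\medskip\noindent
{\em (i) $\delta$ is invisible in $\cC'$.} Let $f\in\cL(\cO)$ for a
double cone $\cO\subset\cC'$. The same substitution shows that
$\int_1^\infty d\lambda\,\omega^{1/2}|\widehat{\varphi_\lambda}|
\leq c\,\omega^{-3/2}$, and $\omega^{-3/2}f$ is integrable. So Fubini's
theorem applies and gives
\begin{equation}\label{invisible}
  \im\int d^3k\;\overline\delta\,f
  =\int_1^\infty d\lambda\;
     \im\langle i\omega^{\frac12}\widehat{\varphi_\lambda},f\rangle=0,
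\end{equation}
the last integrand being zero by (\ref{geom}) and locality.

\medskip\noindent
{\em (ii) $T(\gamma-\delta)$ lies in $\cK$.} By (\ref{delta}),
$$ \gamma-\delta=\omega^{-\frac12}\hat\sigma+i\omega^{-\frac32}u,
   \qquad
   u(\vk):=\hat\rho(\vk)-\int_{|\vk|}^\infty ds\;s\,\hat\varphi(s\vn).
$$
The function $u$ is bounded and rapidly decreasing, and $\Gamma u=u$
because $\rho$ and $\varphi$ are real. Moreover,
$u(\vk)=\eta(\vn)+O(|\vk|)$ uniformly in $\vn$, where
$$ \eta(\vn):=q_\gamma-\int_0^\infty ds\;s\,\hat\varphi(s\vn) . $$
As $\hat\varphi$ is a Schwartz function, we may differentiate under the
integral sign, so $\eta$ is smooth. By (\ref{coulomb}) and the choice
of $\varphi$,
$$ \int_{S^2}\eta
   =4\pi q_\gamma-\int\frac{d^3k}{\omega}\,\hat\varphi=0 . $$
Lemma~3.2 gives $T_1\omega^{-3/2}u\in\cK$. Since
$\omega^{-1/2}\hat\sigma\in\cL$, we conclude that
$$ v:=T(\gamma-\delta)
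     =T\omega^{-\frac12}\hat\sigma+iT_1\omega^{-\frac32}u\;\in\;\cK . $$

\medskip\noindent
{\em (iii) $W(v)$ intertwines.} For $f$ as in (i), equations
(\ref{sympl}) and (\ref{invisible}) give
$$ \im\langle v,Tf\rangle
   =\im\int d^3k\;\overline{(\gamma-\delta)}\,f=-l_\gamma(f) . $$
By (\ref{weyl}), this means
$$ W(v)\,\pi_T(W(f))\,W(v)^*=e^{il_\gamma(f)}\,W(Tf)
   =\pi_T\circ\gamma(W(f)) . $$
Both $\Ad W(v)\circ\pi_T$ and $\pi_T\circ\gamma$ are normal on
$\dA(\cO)$, so they agree on this algebra. As $v$ does not depend on
$\cO\subset\cC'$, they agree on $\dA(\cC')$. \Bix

\medskip\noindent
{\bf Remark:} The background does not make the charges trivial, cf.\
\cite[Lemma~3.6]{Ku98}. The $Q_j$ annihilate rotation invariant
functions, so $T$ fixes all vectors $\omega^{-1/2}\hat h$ with rotation
invariant $h\in\cD_\R(\R^3)$. The proof of Proposition~2.1, applied to
these vectors, shows that $\pi_T\circ\gamma\cong\pi_T$ can hold on all
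of $\dA$ only if $q_\gamma=0$.

\section{Conclusions}

In position space, (\ref{delta}) describes the potential
$\int_1^\infty d\lambda\,\varphi_\lambda$. It is supported in the cone,
and its spherical mean at large distances is $q_\gamma/(4\pi|\vx|)$.
What remains of the Coulomb potential after its subtraction has no
isotropic tail and is absorbed by the background. The two expressions
in (\ref{delta}) display the support and the infrared behaviour
separately, and this is why no further Fourier analysis is required.
Positivity of the energy and translation covariance of $\pi_T$ have
played no part.

The only property of $\cC$ which we have used is (\ref{geom}). It
permits $\delta$ to be built from time-zero data alone, so that the
singular part of $\gamma-\delta$ meets the contraction $T_1$ and never
the unbounded operator $T_2$. The argument says nothing about spacelike
cones which contain no upright one, a case which was also left open in
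\cite{Ku98}.

\begin{thebibliography}{99}

\bibitem{DHR} S.~Doplicher, R.~Haag, J.~E.~Roberts: Local observables
and particle statistics I, II. Commun.\ Math.\ Phys.\ {\bf 23} (1971)
199--230; {\bf 35} (1974) 49--85.

\bibitem{BF82} D.~Buchholz, K.~Fredenhagen: Locality and the structure
of particle states. Commun.\ Math.\ Phys.\ {\bf 84} (1982) 1--54.

\bibitem{Bu82} D.~Buchholz: The physical state space of quantum
electrodynamics. Commun.\ Math.\ Phys.\ {\bf 85} (1982) 49--71.

\bibitem{KPR} K.~Kraus, L.~Polley, G.~Reents: Models for infrared
dynamics I. Classical currents. Ann.\ Inst.\ H.~Poincar\'e A {\bf 26}
(1977) 109--162.

\bibitem{Ku98} W.~Kunhardt: On infravacua and the localisation of
sectors. J.~Math.\ Phys.\ {\bf 39} (1998) 6353--6363;
arXiv:math-ph/9806003.

\bibitem{BDMRS} D.~Buchholz, S.~Doplicher, G.~Morchio, J.~E.~Roberts,
F.~Strocchi: A model for charges of electromagnetic type. In: {\em
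Operator Algebras and Quantum Field Theory} (Rome 1996), International
Press 1997, 647--660; arXiv:hep-th/9705089.

\bibitem{Ku01} W.~Kunhardt: {\em On Infravacua and the Superselection
Structure of Theories with Massless Particles}. Dissertation,
G\"ottingen 2001; arXiv:math-ph/0109001.

\bibitem{Hoe} L.~H\"ormander: {\em The Analysis of Linear Partial
Differential Operators I}. Springer 1983.

\bibitem{BuDo84} D.~Buchholz, S.~Doplicher: Exotic infrared
representations of interacting systems. Ann.\ Inst.\ H.~Poincar\'e
{\bf 40} (1984) 175--184.

\bibitem{MSY} J.~Mund, B.~Schroer, J.~Yngvason: String-localized
quantum fields and modular localization. Commun.\ Math.\ Phys.\
{\bf 268} (2006) 621--672; arXiv:math-ph/0511042.

\bibitem{BD21} B.~Biadasiewicz, W.~Dybalski: Local normality of
infravacua and relative normalizers for relativistic systems.
arXiv:2106.02032.

\bibitem{Mele} F.~A.~Mele, A.~A.~Mele, L.~Bittel, J.~Eisert,
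V.~Giovannetti, L.~Lami, L.~Leone, S.~F.~E.~Oliviero: Learning quantum
states of continuous-variable systems. arXiv:2405.01431, Supplementary
Material.

\end{thebibliography}

\end{document}
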